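# Lipschitz families of exponential attractors and critical elastic waves in rough media

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard constructions of exponential attractors give families that depend Hölder continuously on a parameter, with an exponent τ < 1. We give a new construction that achieves τ = 1 under the usual smoothing property in Hilbert space. We apply it to weakly damped wave systems in three dimensions, including the Lamé system, with bounded measurable coefficients and fully coupled nonlinearities of critical growth. The resulting exponential attractors are jointly Lipschitz in the density, the damping, the elastic operator, the nonlinearity and the load. We also show that the linear rate is optimal.

## 1. Introduction

Write $\operatorname{dist}(X,Y)=\sup_{x\in X}\inf_{y\in Y}\|x-y\|$, and let $d_H$ be the symmetric Hausdorff distance. An *exponential attractor* [EFNT] is a compact, positively invariant set of finite fractal (upper box) dimension $\dim_F$ that attracts bounded sets exponentially.

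### 1.1 Previous results

Suppose two systems with the smoothing property of [EMZ1] differ by $\delta$. Their exponential attractors can then be chosen so that
$$d_H(\mathcal M_\delta,\mathcal M_0)\le C\delta^\tau\qquad\text{for some }\tau\in(0,1).\tag{1.1}$$
This is due to Efendiev, Fabrie, Galusinski, Miranville, Yagi and Zelik [MZ, FGMZ, EMZ2, EY]. The loss in the exponent comes from balancing the exponential divergence of trajectories against the rate of attraction.

Hölder continuity is still the form of the result in the survey [Z] and in the recent paper [ChLi]. For scalar cubic wave equations with bounded measurable coefficients, Cooper and Savostianov [CoS] prove Hölder estimates in the setting of homogenisation.

The Lamé system is
$$\rho u_{tt}+\alpha u_t-\operatorname{div}\big(\lambda(\operatorname{div}u)I+\mu(\nabla u+\nabla u^\top)\big)+f(u)=b,\qquad u|_{\partial\Omega}=0.\tag{1.2}$$
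Its global attractor was obtained in [BSMS] for constant coefficients, and in [SH] for localized damping and subcritical $f$.

The strongest robustness result for (1.2) that I know is that of Bocanegra-Rodríguez, Nunes Monteiro and Seminario-Huertas [BMS, Theorem 6.10]. They consider uniformly Lipschitz coefficients $\lambda_\delta\ge-\mu$ with $\|\lambda_\delta-\lambda_0\|_\infty\le\delta$. They prove (1.1) when $f$ is $C^2$ and *subcritical*, $\Omega$ is smooth, $\rho\equiv1$, and $\mu\in C^3$ satisfies a smallness condition. At critical growth they leave open even the existence of an exponential attractor [BMS, Remark 5.15].

### 1.2 New results

The first result removes the loss in (1.1). To my knowledge no general theorem with exponent 1 was known.

**Theorem A.** *Let $X_0$ be a real Hilbert space and $X_1$ a Banach space compactly embedded in it. Let $B\subset X_0$ be nonempty, closed, bounded and convex, and let $(\mathcal P,d)$ be a metric space. Let $S_\pi:B\to B$, $\pi\in\mathcal P$, be maps. Assume there are $\theta_0<1$ and $c>0$ such that, for all $x,y\in B$ and $\pi,\pi'\in\mathcal P$,*
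$$S_\pi x-S_\pi y=z_0+z_1\quad\text{with}\quad\|z_0\|_0\le\theta_0\|x-y\|_0,\quad\|z_1\|_1\le c\|x-y\|_0,\tag{1.3}$$
$$\|S_\pi x-S_{\pi'}x\|_0\le c\,d(\pi,\pi').\tag{1.4}$$
*Then there are nonempty compact sets $M_\pi\subset B$ and constants $C$, $D$ and $\sigma>1$ such that, for all $\pi,\pi'$ and $n\ge1$,*
$$S_\pi M_\pi\subset M_\pi,\quad\dim_FM_\pi\le D,\quad\operatorname{dist}(S_\pi^nB,M_\pi)\le C\sigma^{-n},\quad d_H(M_\pi,M_{\pi'})\le C\,d(\pi,\pi').\tag{1.5}$$

No spectral gap or hyperbolicity is assumed, and $\mathcal P$ may be infinite-dimensional.

Now let $\Omega\subset\mathbb R^3$ be any bounded open set. Put $H=L^2(\Omega;\mathbb R^N)$, with norm $\|\cdot\|$ and inner product $(\cdot,\cdot)$. Put $V=H_0^1(\Omega;\mathbb R^N)$, with $\|u\|_V=\|\nabla u\|$, and $\mathcal E=V\times H$. Consider
$$\rho u_{tt}+\alpha u_t+Au+f(u)=b.\tag{1.6}$$

Fix $\Lambda\ge1$ and a function $G\in C^2(\mathbb R^N)$ with $|D^2G(u)|=o(|u|^2)$ as $|u|\to\infty$. One may take $G=0$; this term serves to include the $C^1$ subcritical nonlinearities of [BMS]. Let $\mathcal P_\Lambda$ be the set of all $\pi=(\rho,\alpha,A,f,b)$ satisfying the following conditions.

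- **(P1)** The functions $\rho,\alpha:\Omega\to[\Lambda^{-1},\Lambda]$ are measurable, and $\|b\|_{V'}\le\Lambda$.
- **(P2)** The operator $A:V\to V'$ is linear and symmetric, and $\Lambda^{-1}\|u\|_V^2\le\langle Au,u\rangle\le\Lambda\|u\|_V^2$.
- **(P3)** We have $f=\nabla F$ with $F=G+F_c$ and $F_c\in C^3(\mathbb R^N)$. Moreover $|D^jF_c(0)|\le\Lambda$ for $j=0,1,2$, and $|D^3F_c(u)|\le\Lambda(1+|u|)$.
- **(P4)** For all $u\in\mathbb R^N$, $F(u)\ge-\Lambda$ and $f(u)\cdot u\ge-\Lambda$.

We use the metric
$$d(\pi,\pi')=\|\rho-\rho'\|_\infty+\|\alpha-\alpha'\|_\infty+\|A-A'\|_{V\to V'}+\sup_u\frac{|f(u)-f'(u)|}{1+|u|^3}+\|b-b'\|_{V'},$$
where primes mark the components of $\pi'$.

**Theorem B.** *For each $\pi\in\mathcal P_\Lambda$, equation (1.6) generates a semigroup $S_\pi(t)$ on $\mathcal E$. There are exponential attractors $\mathcal M_\pi\subset\mathcal E$ such that*
$$d_H(\mathcal M_\pi,\mathcal M_{\pi'})\le C\,d(\pi,\pi')\qquad\text{for all }\pi,\pi'\in\mathcal P_\Lambda.$$
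*Moreover:*

1. *$\dim_F\mathcal M_\pi\le C$;*
2. *$\|Au-b\|+\|v\|_V\le C$ for all $(u,v)\in\mathcal M_\pi$;*
3. *$\operatorname{dist}(S_\pi(t)U_0,\mathcal M_\pi)\le C_Re^{-\nu t}$ whenever $\|U_0\|_{\mathcal E}\le R$ and $t\ge0$.*

*The constants $C,\nu>0$ depend only on $\Omega,N,\Lambda,G$, and $C_R$ depends also on $R$.*

Section 5 shows that Theorem B covers the hypotheses (H1)–(H5) of [BMS] and their degenerating families (H8). It therefore settles their open critical case and gives (1.1) with $\tau=1$, without their additional hypotheses (H6) and (H7). It also covers discontinuous and anisotropic media. For superlinear $f$ and Lipschitz $\mu$, it covers the whole hyperbolic range $\mu>0$, $\lambda+2\mu>0$ with no smallness condition.

The linear rate cannot be improved, even within the hypotheses of [BMS].

**Theorem C.** *In (1.2) take $\rho=\alpha=\mu=1$ and $f=0$. There are $b\in C_c^\infty(\Omega;\mathbb R^3)$ and uniformly Lipschitz functions $\lambda_\delta$, $\delta\in[0,1]$, with $-1\le\lambda_\delta\le-1+\delta$, such that every choice of exponential attractors satisfies*
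$$\limsup_{\delta\to0}\ \delta^{-1}\operatorname{dist}(\mathcal M_\delta,\mathcal M_0)>0.$$

We do not treat supercubic growth, singular limits such as $\rho\to0$, or the weaker resolvent distance used in [CoS].

## 2. The construction

We prove a metric-space version of Theorem A. Give $I=[0,1]^m$ the maximum norm $|\cdot|$.

**Theorem 2.1.** *Let $(B,d_B)$ be a nonempty complete metric space of diameter at most $L$. Let $0\le\theta<1$, and let $q_\pi:B\to I$ and $\Psi_\pi:I\times B\to B$, $\pi\in\mathcal P$, satisfy*
$$|q_\pi(x)-q_{\pi'}(x')|\le L\big(d_B(x,x')+d(\pi,\pi')\big),$$
$$d_B\big(\Psi_\pi(p,x),\Psi_{\pi'}(p',x')\big)\le\theta\,d_B(x,x')+L\big(|p-p'|+d(\pi,\pi')\big).$$
*Then the maps $S_\pi x=\Psi_\pi(q_\pi(x),x)$ admit nonempty compact sets $M_\pi\subset B$ satisfying (1.5).*

One should think of $q_\pi(x)$ as the low modes of $S_\pi x$. A state is then determined by the history of its low modes, an idea going back to Foias and Prodi [FP].

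Our attractor consists of the endpoints of backward pseudo-orbits whose low modes lie on grids. The error allowed at each step is proportional to the mesh of the grid. When $\pi$ changes, we keep the low modes almost fixed and slightly coarsen all the grids, and the extra tolerance absorbs the perturbation. The meshes are themselves constrained to lie on grids, which keeps the dimension finite.

### 2.1 Moving grids

For $h>0$, let $a$ be the integer power of 2 with $h<a\le2h$, and set
$$\mathcal Z(h)=a\mathbb N_0\cup(h+a\mathbb N_0),\qquad\mathcal Y(h)=\{\min(z,1):z\in\mathcal Z(h),\ z>0\}.$$
Set $\mathcal Z(0)=[0,\infty)$ and $\mathcal Y(0)=[0,1]$. For $h>0$, the set $\mathcal Z(h)$ is a union of two arithmetic progressions with step larger than $h$. For $h\ge1$ we have $\mathcal Y(h)=\{1\}$.

**Lemma 2.2.** *Let $0\le h\le h'$.*

1. *For each $z\in\mathcal Z(h)$ there is $z'\in\mathcal Z(h')$ with $0\le z'-z\le h'-h$.*
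2. *For each $y\in\mathcal Y(h)$ there is $y'\in\mathcal Y(h')$ with $|y'-y|\le h'-h$.*

*Proof.* For a fixed power $a$ of 2, the formula $\mathcal Z(h)=a\mathbb N_0\cup(h+a\mathbb N_0)$ holds on the closed interval $a/2\le h\le a$, because $\mathcal Z(a)=a\mathbb N_0$. On this interval each grid point either stays fixed or moves to the right with unit speed. Concatenating such intervals proves (1) for $h>0$. For $h=0<h'$, use that $0\in\mathcal Z(h')$ and that the gaps of $\mathcal Z(h')$ have length at most $h'$.

Assertion (2) follows from (1) when $y>0$. If $y=0$, then $h=0$, and we take $y'=\min(h',1)$. ∎

### 2.2 Chains

Choose $1<\sigma<\beta$ with $\theta\beta<1$, and put
$$\eta=\beta-\sigma,\qquad K=\frac{2L}{1-\theta\beta},\qquad\Gamma=1+L(K\beta+1).$$
A *$\pi$-chain* is a sequence $(h_j,p_j,x_j)_{j\ge0}$ in $[0,\infty)\times I\times B$ such that, for all $j\ge0$:

- **(C1)** $h_{j+1}-\sigma h_j\in\mathcal Z(\eta h_j)$;
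- **(C2)** $p_j\in\mathcal Y(h_j)^m$;
- **(C3)** $x_j=\Psi_\pi(p_j,x_{j+1})$;
- **(C4)** $|p_j-q_\pi(x_{j+1})|\le\Gamma h_j$.

The index $j$ runs backward in time. We call $x_0$ the *endpoint* of the chain and $h_0$ its *height*.

For every sequence $(p_j)$ in $I$, condition (C3) has exactly one solution $(x_j)$. Indeed, its right side defines a contraction of $B^{\mathbb N_0}$ in the supremum metric.

Define $M_\pi$ to be the closure of the set of endpoints of all $\pi$-chains. The next lemma yields both the Lipschitz dependence and the dimension bound.

**Lemma 2.3 (raising a chain).** *Let $(h_j,p_j,x_j)$ be a $\pi$-chain, and let $s\ge d(\pi,\pi')$. There is a $\pi'$-chain of height $h_0+s$ whose endpoint is within $Ks$ of $x_0$.*

*Proof.* We construct $h_j'=h_j+s_j$ recursively, starting from $s_0=s$. Apply Lemma 2.2(1) to $z=h_{j+1}-\sigma h_j\in\mathcal Z(\eta h_j)$. It gives $z'\in\mathcal Z(\eta h_j')$ with $0\le z'-z\le\eta s_j$. Set $h'_{j+1}=\sigma h_j'+z'$. Then (C1) holds, and
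$$\sigma s_j\le s_{j+1}\le\beta s_j.$$
In particular $s_j\ge d(\pi,\pi')$ for all $j$.

By Lemma 2.2(2), choose $p_j'\in\mathcal Y(h_j')^m$ with $|p_j'-p_j|\le s_j$. Let $(x_j')$ solve (C3) for $\pi'$ and $(p_j')$. The bounded sequence $e_j=d_B(x_j,x_j')$ satisfies $e_j\le\theta e_{j+1}+2Ls_j$. Therefore
$$e_j\le2L\sum_{i\ge0}\theta^is_{j+i}\le Ks_j.$$
Finally,
$$|p_j'-q_{\pi'}(x_{j+1}')|\le s_j+\Gamma h_j+L\big(e_{j+1}+d(\pi,\pi')\big)\le\Gamma h_j+\big(1+L(K\beta+1)\big)s_j=\Gamma h_j',$$
which is (C4). ∎

### 2.3 Proof of Theorem 2.1

**Attraction.** Let $y\in B$ and $n\ge1$. Put $y_j=S_\pi^{n-j}y$ for $0\le j\le n$, and $h_j=\sigma^{j-n}$ for all $j\ge0$. Condition (C1) holds because every $\mathcal Z(h)$ contains 0.

For $j<n$, Lemma 2.2(2) gives $p_j\in\mathcal Y(h_j)^m$ with $|p_j-q_\pi(y_{j+1})|\le h_j$. For $j\ge n$, put $p_j=\mathbf 1=(1,\dots,1)$. Define $(x_j)$ by (C3), and let $e_j=d_B(x_j,y_j)$ for $j\le n$. Then
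$$e_n\le L\le Kh_n,\qquad e_j\le\theta e_{j+1}+Lh_j\quad(j<n).$$
Since $\theta\sigma K+L\le K$, downward induction gives $e_j\le Kh_j$.

For $j<n$ it follows that $|p_j-q_\pi(x_{j+1})|\le(1+LK\sigma)h_j\le\Gamma h_j$. For $j\ge n$, condition (C4) holds because $h_j\ge1$. So we have built a chain. Hence $M_\pi\ne\emptyset$ and
$$\operatorname{dist}(S_\pi^ny,M_\pi)\le K\sigma^{-n}.$$

**Invariance.** Prepend the triple $(0,q_\pi(x_0),S_\pi x_0)$ to a chain. Since $\mathcal Z(0)=[0,\infty)$ and $\mathcal Y(0)=[0,1]$, the result is again a chain. By continuity of $S_\pi$, we get $S_\pi M_\pi\subset M_\pi$.

**Lipschitz dependence.** Lemma 2.3 with $s=d(\pi,\pi')$, applied in both directions, gives
$$d_H(M_\pi,M_{\pi'})\le K\,d(\pi,\pi').$$

**Dimension and compactness.** Fix $\pi$, and let $E(h)$ be the set of endpoints of $\pi$-chains of height $h$. If $h\ge1$, then every $p_j$ equals $\mathbf 1$. Hence $E(h)\subset\{x_*\}$, where $x_*$ is the fixed point of $\Psi_\pi(\mathbf 1,\cdot)$.

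Let $0<h<1$. Each point of $E(h)$ has the form $\Psi_\pi(p_0,x_1)$, where $x_1\in E(h_1)$ and $h_1\in\sigma h+\mathcal Z(\eta h)$. For a given $x_1$, conditions (C2) and (C4) leave at most $N_0=(4\Gamma+3)^m$ choices of $p_0$. Thus
$$\#E(h)\le N_0\Big(1+\sum_{h_1\in\sigma h+\mathcal Z(\eta h),\ h_1<1}\#E(h_1)\Big).\tag{2.1}$$

Since $\sigma>1$, we can choose $D>1$ so large that $4N_0\sum_{i\ge0}(\sigma+i\eta)^{-D}\le1$. We claim that
$$\#E(h)\le2N_0h^{-D}\qquad(0<h<1).\tag{2.2}$$
We prove this for $\sigma^{-n}\le h<1$ by induction on $n$. The case $n=0$ is vacuous. Since $h_1\ge\sigma h$, the induction hypothesis applies to every term of the sum in (2.1). It gives
$$\#E(h)\le N_0\Big(1+2N_0\cdot2\sum_{i\ge0}(\sigma h+i\eta h)^{-D}\Big)\le N_0(1+h^{-D})\le2N_0h^{-D}.$$

Now let $0<\varepsilon<1$. Given a chain, choose $s\in(0,\varepsilon]$ so that $h_0+s$ is a positive multiple of $\varepsilon$, and apply Lemma 2.3 with $\pi'=\pi$. This shows that $M_\pi$ lies within $K\varepsilon$ of the set
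$$\{x_*\}\cup\bigcup_{1\le i<1/\varepsilon}E(i\varepsilon).$$
By (2.2), this set has at most $1+2N_0\varepsilon^{-D}\sum_{i\ge1}i^{-D}$ points. So $M_\pi$ is totally bounded, hence compact, and $\dim_FM_\pi\le D$. ∎

### 2.4 Proof of Theorem A

The unit ball of $X_1$ is precompact in $X_0$. So there is an orthogonal projection $P$ of finite rank $m$ such that
$$\|(\mathrm{Id}-P)z\|_0\le\frac{1-\theta_0}{2c}\|z\|_1\qquad(z\in X_1).$$
By (1.3), the map $(\mathrm{Id}-P)S_\pi$ is Lipschitz with constant $\theta=(1+\theta_0)/2<1$. This passage from smoothing to squeezing is known; see [CzS].

Choose an affine bijection $\iota:\mathbb R^m\to PX_0$ with $PB\subset\iota(I)$. Let $\Pi:X_0\to B$ be the nearest-point projection, which is 1-Lipschitz. Put
$$q_\pi(x)=\iota^{-1}PS_\pi x,\qquad\Psi_\pi(p,x)=\Pi\big(\iota p+(\mathrm{Id}-P)S_\pi x\big).$$
Then $\Psi_\pi(q_\pi(x),x)=S_\pi x$. By (1.3) and (1.4), the hypotheses of Theorem 2.1 hold for large $L$. ∎

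## 3. Estimates for the wave system

From now on, constants depend only on $\Omega,N,\Lambda,G$ and on any displayed subscripts. Capital letters denote pairs, as in $U=(u,u_t)$. We use no elliptic regularity, only the embedding $V\subset L^6$ and the compactness of $V\subset H$.

### 3.1 A change of variables

The domain of $A$ in $H$ depends on the coefficients. We remove this dependence by a change of variables related to the prepared initial data of [CoS]. Put
$$X_0=V'\times H,\qquad X_1=H\times V,\qquad J_\pi(u,v)=(Au-b,v).$$
The embedding $X_1\subset X_0$ is compact. The maps $J_\pi:\mathcal E\to X_0$ are affine bijections, uniformly bi-Lipschitz. For $\xi=J_\pi U$, equation (1.6) becomes
$$\xi_t=\mathbb A_\pi\xi+\mathbb F_\pi(\xi),\tag{3.1}$$
where
$$\mathbb A_\pi(\varphi,v)=\big(Av,-\rho^{-1}(\varphi+\alpha v)\big),\qquad\mathbb F_\pi(\varphi,v)=\big(0,-\rho^{-1}f(A^{-1}(\varphi+b))\big).$$

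The operator $\mathbb A_\pi$ has domain $X_1$ for every $\pi$, and $\|\mathbb A_\pi\xi\|_0$ is uniformly equivalent to $\|\xi\|_1$. It is dissipative for the uniformly equivalent Hilbert norm with square $\langle\varphi,A^{-1}\varphi\rangle+(\rho v,v)$. The operator $\mathrm{Id}-\mathbb A_\pi$ is onto, by the Lax–Milgram theorem applied to $A+\rho+\alpha$. So $\mathbb A_\pi$ generates a contraction semigroup in that norm.

Since $|Df(u)|\le C(1+|u|^2)$, the map $f:V\to H$ is $C^1$ and Lipschitz on bounded sets. Using also $A^{-1}-A'^{-1}=A^{-1}(A'-A)A'^{-1}$, we obtain
$$\|\mathbb F_\pi(\xi)-\mathbb F_{\pi'}(\xi')\|_0+\|J_\pi^{-1}\xi-J_{\pi'}^{-1}\xi'\|_{\mathcal E}\le C_R\big(\|\xi-\xi'\|_0+d(\pi,\pi')\big)\tag{3.2}$$
for $\|\xi\|_0,\|\xi'\|_0\le R$. Directly from the definition,
$$\|(\mathbb A_\pi-\mathbb A_{\pi'})\xi\|_0\le C\,d(\pi,\pi')\,\|\xi\|_1.\tag{3.3}$$

By the standard semilinear theory [P, Ch. 6, Theorems 1.4 and 1.5], equation (3.1) has a unique local mild solution. It continues as long as it stays bounded, and it is classical if $\xi(0)\in X_1$. We write $\Sigma_\pi(t)=J_\pi S_\pi(t)J_\pi^{-1}$ for the solution operator of (3.1).

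We need three standard linear facts. First, let $\xi$ be a mild solution of $\xi_t=\mathbb A_\pi\xi+\Phi(t)$ with $\Phi$ continuous. The average $\xi^h=h^{-1}\int_t^{t+h}\xi$ lies in $X_1$, and $h\mathbb A_\pi\xi^h=\xi(t+h)-\xi(t)-\int_t^{t+h}\Phi$. Hence
$$\|\xi^h\|_1\le Ch^{-1}\|\xi(t+h)-\xi(t)\|_0+C\sup_{[t,t+h]}\|\Phi\|_0.\tag{3.4}$$

Second, if $\rho z_{tt}+\alpha z_t+Az=k$ with $k$ continuous in $H$, then
$$\|Z(t)\|_{\mathcal E}\le C\|Z(0)\|_{\mathcal E}+C\int_0^t\|k\|.\tag{3.5}$$

Third, for the same equation, the functional
$$\mathcal Q_\varepsilon(Z)=\tfrac12(\rho z_t,z_t)+\tfrac12\langle Az,z\rangle+\varepsilon(\rho z_t,z)+\tfrac\varepsilon2(\alpha z,z)$$
satisfies
$$\tfrac d{dt}\mathcal Q_\varepsilon(Z)=-((\alpha-\varepsilon\rho)z_t,z_t)-\varepsilon\langle Az,z\rangle+(k,z_t+\varepsilon z).\tag{3.6}$$
As usual, such energy identities pass from classical to mild solutions by density.

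Fix $\varepsilon_0=1/(2\Lambda^2)$. Then $\varepsilon_0\rho\le\alpha/2$, and therefore $\mathcal Q_{\varepsilon_0}(Z)\ge\frac14(\rho z_t,z_t)+\frac12\langle Az,z\rangle$.

### 3.2 Dissipation

**Lemma 3.1.** *Solutions are global. If $\|U(0)\|_{\mathcal E}\le R$, then*
$$\sup_{t\ge0}\|U(t)\|_{\mathcal E}+\int_0^\infty\|u_t\|^2dt\le C_R.$$
*Moreover $\|U(t)\|_{\mathcal E}\le R_0$ for $t\ge t_R$, where $R_0$ is independent of $R$.*

*Proof.* For $\varepsilon\in\{0,\varepsilon_0\}$, put $E_\varepsilon=\mathcal Q_\varepsilon(U)+\int_\Omega F(u)-\langle b,u\rangle$. Then
$$c\|U\|_{\mathcal E}^2-C\le E_\varepsilon\le C(1+\|U\|_{\mathcal E}^4),$$
$$\tfrac d{dt}E_\varepsilon=-((\alpha-\varepsilon\rho)u_t,u_t)-\varepsilon\big(\langle Au,u\rangle+(f(u),u)-\langle b,u\rangle\big).$$
The choice $\varepsilon=0$ gives global existence and the first estimate.

For $\varepsilon=\varepsilon_0$, condition (P4) gives $\frac d{dt}E_{\varepsilon_0}\le-c\|U\|^2_{\mathcal E}+C$. So $\frac d{dt}E_{\varepsilon_0}\le-1$ whenever $E_{\varepsilon_0}$ exceeds a fixed level. This gives the last assertion. ∎

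### 3.3 Differences of solutions

Let $U,\bar U$ be solutions for the same $\pi$, with initial norms at most $R$, and put $w=u-\bar u$. By (3.5) and Gronwall's inequality,
$$\|W(t)\|_{\mathcal E}\le Ce^{C_Rt}\|W(0)\|_{\mathcal E}.\tag{3.7}$$

Define the symmetric matrix field $\ell=\int_0^1D^2F_c(\bar u+sw)\,ds$. By (P3) and Hölder's inequality,
$$\|\ell\|_{L^3}\le C_R,\qquad\|\ell_t\|_{L^{3/2}}\le C_R\,g(t),\qquad\text{where }g=\|u_t\|+\|\bar u_t\|.$$
Since $|(\ell z,z)|\le C_R\|z\|_V\|z\|$, we can fix $\kappa=\kappa_R>0$ such that
$$a(z):=\langle Az,z\rangle+((\ell+\kappa)z,z)\ge\tfrac12\langle Az,z\rangle\qquad(z\in V,\ t\ge0).$$
Put
$$\mathcal Lz=\rho z_{tt}+\alpha z_t+Az+(\ell+\kappa)z.$$
The Cauchy problem for $\mathcal L$ is well posed in $\mathcal E$, because multiplication by $\ell(t)$ is bounded from $V$ to $H$ and continuous in $t$. The use of such a shift $\kappa$ together with the dissipation integral follows [PZ]; see also [CL].

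**Lemma 3.2.** *There is $\gamma>0$, independent of $R$, such that $\mathcal Lz=k$, with $k$ continuous in $H$, implies*
$$\|Z(t)\|_{\mathcal E}^2\le C_Re^{-4\gamma t}\|Z(0)\|_{\mathcal E}^2+C_R\int_0^te^{-4\gamma(t-s)}\|k(s)\|^2ds.$$

*Proof.* Let $E=\mathcal Q_{\varepsilon_0}(Z)+\frac12((\ell+\kappa)z,z)$. It is equivalent to $\|z_t\|^2+a(z)$, with constants independent of $R$. In particular $c\|Z\|^2_{\mathcal E}\le E\le C_R\|Z\|_{\mathcal E}^2$. By (3.6),
$$\tfrac d{dt}E=-((\alpha-\varepsilon_0\rho)z_t,z_t)-\varepsilon_0a(z)+\tfrac12(\ell_tz,z)+(k,z_t+\varepsilon_0z).$$
The differentiation of $(\ell z,z)$ is justified by mollifying in time, since $u,\bar u,z\in C_tL^6\cap C^1_tL^2$.

For a small $\gamma>0$ independent of $R$, we obtain
$$\tfrac d{dt}E\le-6\gamma E+C_RgE+C\|k\|E^{1/2}\le(-4\gamma+C_Rg^2)E+C\|k\|^2.$$
By Lemma 3.1, $\int_0^\infty g^2\le C_R$. Gronwall's inequality completes the proof. ∎

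We now split the contribution of $G$. The function $D^2G/(1+|\cdot|^2)$ is continuous and vanishes at infinity. So for each $\epsilon>0$ we can fix $\Theta\in C_c^\infty(\mathbb R^N;\mathbb R^{N\times N})$ with $|D^2G(u)-\Theta(u)|\le\epsilon(1+|u|^2)$. Put
$$\ell_1=\int_0^1\Theta(\bar u+sw)\,ds,\qquad\ell_2=\int_0^1(D^2G-\Theta)(\bar u+sw)\,ds.$$
Then $f(u)-f(\bar u)=(\ell+\ell_1+\ell_2)w$, and hence
$$\mathcal Lw=(\kappa-\ell_1)w-\ell_2w,\qquad\|\ell_1\|_{L^\infty}\le C_\epsilon,\qquad\|\ell_2w\|\le C_R\,\epsilon\|w\|_V.\tag{3.8}$$
The operator $\mathcal L$ does not depend on $\epsilon$.

The next lemma is a quasi-stability estimate in the sense of [CL].

**Lemma 3.3.** *We have*
$$\|W(t)\|_{\mathcal E}\le C_Re^{-\gamma t}\|W(0)\|_{\mathcal E}+C_R\sup_{0\le s\le t}\|w(s)\|.$$

*Proof.* By Lemma 3.2 and (3.8), the function $\phi(t)=e^{4\gamma t}\|W(t)\|_{\mathcal E}^2$ satisfies
$$\phi(t)\le C_R\phi(0)+C_R\epsilon^2\int_0^t\phi+C_{R,\epsilon}\int_0^te^{4\gamma s}\|w(s)\|^2ds.$$
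Choose $\epsilon$ with $C_R\epsilon^2\le2\gamma$. Gronwall's inequality gives
$$\|W(t)\|^2_{\mathcal E}\le C_Re^{-2\gamma t}\|W(0)\|^2_{\mathcal E}+C_R\int_0^te^{-2\gamma(t-s)}\|w(s)\|^2ds.\qquad∎$$

### 3.4 Regularity by time averaging

**Lemma 3.4.** *Let $\|U(0)\|_{\mathcal E}\le R$ and $\xi=J_\pi U$.*

1. *If $\xi(0)\in X_1$, then $\|\xi(t)\|_1+\|\xi_t(t)\|_0\le C_R\big(e^{-\gamma t}\|\xi(0)\|_1+1\big)$.*
2. *In general, for each $t\ge0$ there is $\tilde\xi\in X_1$ with $\|\tilde\xi\|_1\le C_R$ and $\|\xi(t)-\tilde\xi\|_0\le C_Re^{-\gamma t}$.*

*Proof.* Apply Lemma 3.3 to $U(\cdot+h)$ and $U$, whose initial norms are at most $C_R$. Since $\|u(s+h)-u(s)\|\le C_Rh$, we get
$$\|\xi(t+h)-\xi(t)\|_0\le C_Re^{-\gamma t}\|\xi(h)-\xi(0)\|_0+C_Rh.\tag{3.9}$$

For (1), divide by $h$ and let $h\to0$. This gives $\|\xi_t(t)\|_0\le C_R(e^{-\gamma t}\|\xi_t(0)\|_0+1)$. Now use (3.1) at times 0 and $t$, together with $\|\mathbb F_\pi(\xi)\|_0\le C_R$.

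For (2), take $h=e^{-\gamma t}$. By (3.9), $\|\xi(t+s)-\xi(t)\|_0\le C_Rh$ for $0\le s\le h$. Hence the average $\tilde\xi=h^{-1}\int_t^{t+h}\xi$ is within $C_Rh$ of $\xi(t)$. By (3.4), $\|\tilde\xi\|_1\le C_R$. ∎

## 4. Proof of Theorem B

**Step 1: a common convex set.** Let $r$ be the constant of Lemma 3.4(2) for the radius $R_0$. Choose $a_0$ so that the ball $\{\|\xi\|_0\le a_0\}$ contains $\{\|\xi\|_1\le r\}$ and all the sets $J_\pi\{\|U\|_{\mathcal E}\le R_0\}$. Fix $R$ so that every $J_\pi^{-1}$ maps this ball into $\{\|U\|_{\mathcal E}\le R\}$.

Let $C_*$ be the constant of Lemma 3.4(1) for this $R$. Put $a_1=\max(r,2C_*)$ and
$$B=\{\xi\in X_1:\ \|\xi\|_0\le a_0,\ \|\xi\|_1\le a_1\}.$$
This set is bounded and convex. It is closed in $X_0$ by weak compactness in $X_1$. If $T\ge t_R$ and $C_*e^{-\gamma T}\le\frac12$, Lemmas 3.1 and 3.4 give $\Sigma_\pi(T)B\subset B$ for all $\pi$. Moreover, every trajectory starting in $B$ satisfies
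$$\|\xi(t)\|_1+\|\xi_t(t)\|_0\le C\qquad(t\ge0).\tag{4.1}$$

**Step 2: smoothing.** Let $J_\pi U(0)=\xi_0$ and $J_\pi\bar U(0)=\bar\xi_0$ lie in $B$, and put $\omega=\|\xi_0-\bar\xi_0\|_0$. Using (3.8), split $w=z+y$, where
$$\mathcal Lz=-\ell_2w,\quad Z(0)=W(0);\qquad\qquad\mathcal Ly=(\kappa-\ell_1)w,\quad Y(0)=0.$$
Then
$$\Sigma_\pi(T)\xi_0-\Sigma_\pi(T)\bar\xi_0=(Az,z_t)(T)+(Ay,y_t)(T).$$
By Lemma 3.2, (3.7) and (3.8),
$$\|(Az,z_t)(T)\|_0\le C\big(e^{-2\gamma T}+\epsilon e^{CT}\big)\omega,$$
with $C$ independent of $T$ and $\epsilon$. Fix $T$ large enough, subject to Step 1, and then $\epsilon$ small enough, that the right side is at most $\omega/2$. From now on $T$ and $\epsilon$ are absorbed into the constants.

Write the equation for $y$ as
$$\rho y_{tt}+\alpha y_t+Ay=k,\qquad k=(\kappa-\ell_1)w-(\ell+\kappa)y.$$
On $[0,T+1]$, estimate (3.7) and Lemma 3.2 give $\|W\|_{\mathcal E}+\|Y\|_{\mathcal E}+\|k\|\le C\omega$. By (3.5), $\|Y(h)-Y(0)\|_{\mathcal E}\le Ch\omega$ for $0<h\le1$.

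By (4.1), the functions $u$ and $\bar u$ are uniformly Lipschitz in time with values in $V$. Hence $\ell$ and $\ell_1$ are uniformly Lipschitz in time with values in $L^3$. Also $\ell_1$ is bounded in $L^\infty$, and $\|w(t+h)-w(t)\|\le Ch\omega$. It follows that
$$\|k(t+h)-k(t)\|\le Ch\omega+C\|Y(t+h)-Y(t)\|_{\mathcal E}\qquad(0\le t\le T).$$
Applying (3.5) and Gronwall's inequality to $y(\cdot+h)-y$, we get
$$\|Y(T+h)-Y(T)\|_{\mathcal E}\le Ch\omega.$$

The pair $(Ay,y_t)$ is a mild solution of $\xi_t=\mathbb A_\pi\xi+(0,k/\rho)$. By (3.4), its averages over $[T,T+h]$ have $X_1$-norm at most $C\omega$. Let $h\to0$ and use weak compactness in $X_1$. This yields
$$\|(Ay,y_t)(T)\|_1\le C\omega.$$
So the maps $\Sigma_\pi(T)$ satisfy (1.3) with $\theta_0=\frac12$.

**Step 3: dependence on the parameter.** Let $\xi_0,\xi_0'\in B$, and put $\xi(t)=\Sigma_\pi(t)\xi_0$ and $\xi'(t)=\Sigma_{\pi'}(t)\xi'_0$. Then
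$$(\xi-\xi')_t=\mathbb A_{\pi'}(\xi-\xi')+(\mathbb A_\pi-\mathbb A_{\pi'})\xi+\mathbb F_\pi(\xi)-\mathbb F_{\pi'}(\xi').$$
Duhamel's formula, (3.2), (3.3), (4.1) and Gronwall's inequality give
$$\|\Sigma_\pi(t)\xi_0-\Sigma_{\pi'}(t')\xi_0'\|_0\le C\big(|t-t'|+\|\xi_0-\xi'_0\|_0+d(\pi,\pi')\big)\tag{4.2}$$
for $t,t'\in[0,T]$. In particular (1.4) holds.

**Step 4: continuous time.** Theorem A provides sets $M_\pi\subset B$ for the maps $\Sigma_\pi(T)$. Following [EFNT], define
$$\mathcal M_\pi=J_\pi^{-1}\bigcup_{0\le t\le T}\Sigma_\pi(t)M_\pi.$$
By (3.2) and (4.2), this is a uniformly Lipschitz image of $[0,T]\times M_\pi$. So it is compact, with dimension at most $D+1$. It is positively invariant because $\Sigma_\pi(T)M_\pi\subset M_\pi$. Assertion (2) of the theorem follows from (4.1).

Combining (1.5) with (3.2) and (4.2), we obtain
$$d_H(\mathcal M_\pi,\mathcal M_{\pi'})\le C\,d(\pi,\pi'),\qquad\operatorname{dist}\big(S_\pi(t)J_\pi^{-1}B,\mathcal M_\pi\big)\le C\sigma^{-t/T}.$$

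It remains to attract arbitrary bounded sets. We use the transitivity argument of [FGMZ]. Let $\|U_0\|_{\mathcal E}\le R_0$ and $t=t_1+t_2$. By Lemma 3.4(2) and the choice of $B$, the point $S_\pi(t_1)U_0$ is within $Ce^{-\gamma t_1}$ of $J_\pi^{-1}B$. By (3.7), there is a uniform $c_1>0$ such that
$$\operatorname{dist}(S_\pi(t)U_0,\mathcal M_\pi)\le Ce^{c_1t_2-\gamma t_1}+C\sigma^{-t_2/T}.$$
Take $t_2=\gamma t/(2\gamma+2c_1)$, so that $c_1t_2-\gamma t_1=-\gamma t/2$. The right side is then at most $Ce^{-\nu t}$ for a uniform $\nu>0$. Lemma 3.1 extends this to all bounded sets, with the same $\nu$. ∎

## 5. The Lamé system

Take $N=3$ and $e(u)=\frac12(\nabla u+\nabla u^\top)$. The elastic operator in (1.2) is given by
$$\langle A_{\lambda,\mu}u,v\rangle=\int_\Omega\lambda\operatorname{div}u\operatorname{div}v+2\mu\,e(u):e(v).$$
It is symmetric, and it depends linearly and boundedly on $(\lambda,\mu)\in L^\infty\times L^\infty$. Let $\lambda_1$ be the first Dirichlet eigenvalue of $-\Delta$ on $\Omega$.

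**Corollary 5.1.** *Fix $f$ satisfying (P3). Let $\rho,\alpha,b$ vary subject to (P1). Let $(\lambda,\mu)$ vary in a bounded subset of $L^\infty\times L^\infty$ on which one of the following conditions holds, with uniform constants.*

*(a) We have $\mu\in C^2(\overline\Omega)$ and*
$$\mu\ge\underline\mu>0,\qquad|\partial_i\partial_j\mu|\le2\mu_2,\qquad\lambda+\mu\ge0,\qquad|\nabla\mu|^2\le\mu_1(\lambda+\mu).$$
*Both $F(u)$ and $f(u)\cdot u-F(u)$ are at least $-M|u|^2-m_f$, where $M\ge0$ and $2M+6\mu_2+\mu_1<\underline\mu\lambda_1$.*

*(b) We have $\min(\mu,3\lambda+2\mu)\ge c_0>0$, and (P4) holds.*

*(c) We have $\min(\mu,\lambda+2\mu)\ge c_0>0$, the functions $\mu$ are uniformly Lipschitz, and $f(u)\cdot u/|u|^2\to\infty$ as $|u|\to\infty$.*

*Then (1.2) has exponential attractors in $\mathcal E$, with uniform bounds on the dimension and the rate of attraction, such that*
$$d_H(\mathcal M,\mathcal M')\le C\big(\|\lambda-\lambda'\|_\infty+\|\mu-\mu'\|_\infty+\|\rho-\rho'\|_\infty+\|\alpha-\alpha'\|_\infty+\|b-b'\|_{V'}\big).$$

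Case (a) contains hypotheses (H1)–(H5) of [BMS], as well as their degenerate version (H8). Their nonlinearity is $f=\nabla G+(h_i(u_i))_i$, where $|D^2G(u)|\le C(1+|u|^{p-1})$ with $p<3$, and $|h_i''(s)|\le C(1+|s|)$. It satisfies (P3) with $F_c(u)=\sum_i\int_0^{u_i}h_i$.

*Proof.* For a fixed $c\in\mathbb R$, replacing $(A,f)$ by $(A+c,\,f-c\,\mathrm{Id})$ changes neither the equation nor the metric $d$. It therefore suffices to find $c$ for which (P2) and (P4) hold after enlarging $\Lambda$. By density we may compute with $u\in C_c^\infty$.

Put
$$n(u)=\sum_{i,j}\partial_iu_j\,\partial_ju_i-(\operatorname{div}u)^2=\operatorname{div}\big((u\cdot\nabla)u-u\operatorname{div}u\big).$$
Then $\int n(u)=0$ and $|\nabla u|^2=|\operatorname{curl}u|^2+(\operatorname{div}u)^2+n(u)$. The density $\lambda(\operatorname{div}u)^2+2\mu|e(u)|^2$ equals
$$(\lambda+\mu)(\operatorname{div}u)^2+\mu|\nabla u|^2+\mu\,n(u)=(\lambda+2\mu)(\operatorname{div}u)^2+\mu|\operatorname{curl}u|^2+2\mu\,n(u).\tag{5.1}$$

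(a) As in [BMS], integration by parts gives
$$\int\mu\,n(u)=\int\big(u\cdot D^2\mu\,u+2(\operatorname{div}u)\,u\cdot\nabla\mu\big)\ge-\int(\lambda+\mu)(\operatorname{div}u)^2-(\mu_1+6\mu_2)\|u\|^2.$$
The first form in (5.1) now yields
$$\langle A_{\lambda,\mu}u,u\rangle-2M\|u\|^2\ge\Big(\underline\mu-\frac{2M+6\mu_2+\mu_1}{\lambda_1}\Big)\|u\|_V^2.$$
Also $F(u)+M|u|^2\ge-m_f$ and $f(u)\cdot u+2M|u|^2\ge-2m_f$. Take $c=-2M$.

(b) Splitting $e(u)$ into its trace part and its trace-free part shows that the density is at least $c_0|e(u)|^2$. Moreover $2\|e(u)\|^2=\|\nabla u\|^2+\|\operatorname{div}u\|^2$. Take $c=0$.

(c) One integration by parts gives $|\int\mu\,n(u)|\le C\|\nabla\mu\|_\infty\|u\|\|u\|_V$. The second form in (5.1) then gives
$$\langle A_{\lambda,\mu}u,u\rangle+c\|u\|^2\ge\tfrac{c_0}2\|u\|_V^2$$
for a large uniform $c$. Since $f$ is superlinear, $f-c\,\mathrm{Id}$ satisfies (P4). ∎

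## 6. Optimality: proof of Theorem C

Fix a closed cube $Q\subset\Omega$ and $u_0\in C_c^\infty(\Omega;\mathbb R^3)$ with $\operatorname{div}u_0=1$ on $Q$. Put $b=-\Delta u_0$.

**Separation of equilibria.** Let $\lambda=-1+\zeta$, where $\zeta$ is smooth, supported in $Q$, and satisfies $0\le\zeta\le1/n$. By (5.1), the unique equilibrium $u_\zeta=u_0+w_\zeta$ is determined by
$$(\nabla w_\zeta,\nabla\phi)+(\zeta\operatorname{div}w_\zeta,\operatorname{div}\phi)=-(\zeta,\operatorname{div}\phi)\qquad(\phi\in V).$$
Taking $\phi=w_\zeta$ gives $\|w_\zeta\|_V\le C/n$. For two such functions $\zeta,\zeta'$ it follows that
$$|(\zeta-\zeta',\operatorname{div}\phi)|\le\big(\|u_\zeta-u_{\zeta'}\|_V+Cn^{-2}\big)\|\phi\|_V.$$

Choose $\phi=\chi\nabla\Delta^{-1}(\zeta-\zeta')$. Here $\Delta^{-1}$ is the Newtonian potential on $\mathbb R^3$, and $\chi\in C_c^\infty(\Omega)$ is a fixed cutoff equal to 1 near $Q$. Then $\operatorname{div}\phi=\zeta-\zeta'$ on $Q$. By the Plancherel identity and the Sobolev inequality, $\|\phi\|_V\le C\|\zeta-\zeta'\|$. Hence
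$$\|u_\zeta-u_{\zeta'}\|_V\ge c\|\zeta-\zeta'\|-Cn^{-2}.\tag{6.1}$$

**Many separated coefficients.** Fix a nonzero $\psi\in C_c^\infty(\operatorname{int}Q)$ with $0\le\psi\le1$. For $n=2,4,8,\dots$, divide $Q$ into $n^3$ equal cubes. Let $\psi_i$ be $n^{-1}$ times the rescaled copy of $\psi$ in the $i$-th cube. For $S\subset\{1,\dots,n^3\}$, put $\zeta^S=\sum_{i\in S}\psi_i$. Then
$$0\le\zeta^S\le\frac1n,\qquad\|\nabla\zeta^S\|_\infty\le\|\nabla\psi\|_\infty,\qquad\|\zeta^S-\zeta^{S'}\|^2=n^{-5}\|\psi\|^2\,\#(S\triangle S').$$

Take a maximal family $\mathcal S_n$ of subsets whose pairwise symmetric differences have at least $n^3/4$ elements. By Hoeffding's inequality, a Hamming ball of radius $n^3/4$ contains at most a fraction $e^{-n^3/8}$ of all subsets. So maximality gives $\#\mathcal S_n\ge e^{n^3/8}$. By (6.1), for large $n$ the corresponding equilibria are pairwise at distance at least $c'/n$ in $V$, with $c'>0$ fixed.

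**The family.** For each $n$, assign the functions $\zeta^S$, $S\in\mathcal S_n$, to distinct nodes $\delta\in[1/n,2/n)$. The nodes accumulate only at 0. Define $\zeta_\delta$ by linear interpolation between consecutive nodes, keep it constant beyond the largest node, and put $\zeta_0=0$. Then $0\le\zeta_\delta\le\delta$, and the functions $\lambda_\delta=-1+\zeta_\delta$ are uniformly Lipschitz. For smooth $\Omega$, this family satisfies all the hypotheses of [BMS, Theorem 6.10].

Every exponential attractor $\mathcal M_\delta$ contains the equilibrium $(u_{\zeta_\delta},0)$. Suppose that $\operatorname{dist}(\mathcal M_\delta,\mathcal M_0)=o(\delta)$. Then, for all large $n=2^k$, the set $\mathcal M_0$ contains at least $e^{n^3/8}$ points at mutual distance at least $c'/(2n)$. This contradicts $\dim_F\mathcal M_0<\infty$. ∎
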